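\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complex parameters, powers, and weights]{Exact $L^p$-norms connected with the Beurling--Ahlfors transform: complex parameters, powers, and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $L^p$-norm of $I-\lambda H_m$, where $H_m$ is a weighted Hardy operator, for every complex $\lambda$. The real case is due to Strzelecki. The same constant is the best bound for resolvents of contraction semigroups on $L^p$. We then find the norms of all powers of the Beurling--Ahlfors transform on radial functions for $1<p\le p_0$, where $p_0>1$ is an absolute constant. They agree with a conjecture of Dragi\v cevi\'c, Petermichl, and Volberg. Finally, we deduce from the recent solution of Iwaniec's conjecture the norm of the transform on every power-weighted space $L^p(\CC,|z|^\alpha)$ on which it is bounded.
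\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B$ be the Beurling--Ahlfors transform,
\[
BF(z)=-\frac1\pi\operatorname{p.v.}\int_\CC\frac{F(w)}{(z-w)^2}\,dw,
\]
so that $B\bar\partial u=\partial u$. Functions are complex-valued unless we say otherwise. For $1<p<\infty$ we write $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. The identity
\begin{equation}\label{eq:iwaniec}
\|B\|_{L^p(\CC)\to L^p(\CC)}=p^*-1,
\end{equation}
conjectured by Iwaniec \cite{I} in 1982, was proved in 2026 by Agazzi et al.\ \cite{A}.

On a single angular Fourier mode, $B$ reduces to a one-dimensional operator, whose norm is in general not given by \eqref{eq:iwaniec}. For $m>-2/p'$ put
\[
H_mf(t)=\int_0^1f(ut)u^{m/2}\,du,\qquad g_{p,m}=\frac m2+\frac1{p'}>0 .
\]
If $n\ge0$ is an integer and $F(z)=(\bar z/|z|)^nf(|z|^2)$, then
\begin{equation}\label{eq:mode}
BF(z)=(\bar z/|z|)^{n+2}\big(f-(1+n)H_nf\big)(|z|^2).
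\end{equation}
See \cite{BJ}, or apply $\bar\partial$ and $\partial$ to $z^{-n-1}\int_0^{|z|^2}f(s)s^{n/2}ds$.

Ba\~nuelos and Janakiraman \cite{BJ} showed that $I-H_0$ has norm $1/(p-1)$ on $L^p(0,\infty)$ for $1<p\le2$; other proofs are in \cite{BO,V}. Strzelecki \cite{S1} found the norm of $I-\lambda H_m$ for all $p$, all $m>-2/p'$, and all \emph{real} $\lambda$. Related weighted inequalities appear in \cite{S2}, and Sinnamon \cite{Si} solved the discrete problem for $m=0$, $\lambda=1$.

The proof in \cite{S1} passes to real-valued functions and constructs a double tangent to a function of one real variable. Neither step is available for nonreal $\lambda$. Our first result removes the restriction. For $g>0$ and $\lambda\in\CC$ define
\begin{equation}\label{eq:K}
K_p(g,\lambda)^p=\sup_{\substack{\alpha,\beta\in\CC\\ \Re\alpha<g<\Re\beta}}
\frac{(\Re\beta-g)|\alpha-\lambda|^p+(g-\Re\alpha)|\beta-\lambda|^p}
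{(\Re\beta-g)|\alpha|^p+(g-\Re\alpha)|\beta|^p}.
\end{equation}

\begin{theorem}\label{thm:main}
For $1<p<\infty$, $m>-2/p'$, and every $\lambda\in\CC$,
\[
\|f-\lambda H_mf\|_p\le K_p(g_{p,m},\lambda)\|f\|_p,\qquad f\in L^p(0,\infty),
\]
and the constant is the best possible.
\end{theorem}

\begin{remark}
For real $\lambda$, comparison with \cite[Theorem~1.1]{S1} shows that real $\alpha,\beta$ suffice in \eqref{eq:K}. The upper bound is not special to $H_m$. It holds for the resolvent of every contraction semigroup on an $L^p$-space (Theorem~\ref{thm:accr}) and, sharply, for the Ces\`aro operator on $\ell^p$ (Corollary~\ref{cor:cesaro}).
\end{remark}

\begin{remark}
Let $m$ be complex with $\gamma=\Re g_{p,m}\ne0$. If $\gamma>0$, define $H_m$ as above; if $\gamma<0$, put $H_mf(t)=-\int_1^\infty f(ut)u^{m/2}du$. Conjugation by the isometries $f\mapsto t^{i\Im m/2}f$ and $f\mapsto t^{-2/p}f(1/t)$ shows that
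\[
\|I-\lambda H_m\|_{L^p\to L^p}=K_p(|\gamma|,\lambda\operatorname{sgn}\gamma).
\]
Since $(I-\lambda H_m)^{-1}=I+\lambda H_{m-2\lambda}$ when $\Re\lambda\ne\gamma$, we also obtain the norm of the resolvent of $H_m$ at every point outside its spectrum.
\end{remark}

Next we pass from operators of the first order to the iterates $B^k$. For $1<p\le2$, power functions give the lower bound
\[
\|B^k\|_{L^p(\CC)\to L^p(\CC)}\ge M_k(1/p),\quad\text{where}\quad
M_k(s)=\prod_{j=0}^{k-1}\frac{j+s}{j+1-s}.
\]
Equality is conjectured; the problem goes back to Dragi\v cevi\'c, Petermichl, and Volberg \cite{DPV}, see also \cite{D}. The case $k=1$ is \eqref{eq:iwaniec}. For $k\ge2$ the order of magnitude of the norm is known \cite{DPV,D}, but we know of no exact result with $p\neq2$, even for radial functions.

\begin{theorem}\label{thm:powers}
There is an absolute constant $p_0>1$ such that for all $1<p\le p_0$, all integers $k\ge1$, and all radial $F\in L^p(\CC)$,
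\[
\|B^kF\|_p\le M_k(1/p)\|F\|_p
=\frac{\Gamma(1/p')\,\Gamma(k+1/p)}{\Gamma(1/p)\,\Gamma(k+1/p')}\,\|F\|_p .
\]
The constant is the best possible.
\end{theorem}

The same argument gives the best constant in the Hardy--Littlewood inequality for the Fourier transform $\widehat F(\xi)=\int_{\RR^2} F(x)e^{-2\pi ix\cdot\xi}dx$ of radial functions.

\begin{corollary}\label{cor:HL}
For $1<p\le p_0$ and radial $F\in L^p(\RR^2)$ we have the sharp inequality
\[
\Big(\int_{\RR^2}|\widehat F(\xi)|^p|\xi|^{2p-4}d\xi\Big)^{1/p}
\le\pi^{2/p-1}\frac{\Gamma(1/p')}{\Gamma(1/p)}\|F\|_p .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:powers} falls short of the conjecture. The number $p_0$ does not depend on $k$, but the value that our proof yields is very close to $1$. For $k\ge2$ we settle neither the range $p_0<p<2$ nor the case of nonradial functions.
\end{remark}

For $k=1$ the restriction to one mode can be dropped, even in the presence of a weight. On $L^p(\CC,|z|^\alpha dz)$, the operator \eqref{eq:mode} is isometrically equivalent to $I-(1+n)H_{n-\alpha/p}$ on $L^p(0,\infty)$, so its norm is given by \cite{S1}. The norm on the whole space is the following consequence of \eqref{eq:iwaniec}.

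\begin{theorem}\label{thm:weights}
For $1<p<\infty$ and $-2<\alpha<2p-2$, the norm of $B$ on $L^p(\CC,|z|^\alpha dz)$ equals
\[
\max\Big\{p^*-1,\ \frac{2+\alpha}{2p-2-\alpha},\ \frac{2p-2-\alpha}{2+\alpha}\Big\}.
\]
\end{theorem}

Section~\ref{sec:back} contains the abstract inequality behind Theorem~\ref{thm:main}, which is then proved in Section~\ref{sec:main}. Sections~\ref{sec:powers} and~\ref{sec:weights} treat the powers and the weights. Only the last section uses \eqref{eq:iwaniec}.

\section{Backstage: an inequality for accretive operators}\label{sec:back}

\subsection{Motivation and results}
The argument of \cite{S1} majorizes $|x-\lambda y|^p-C^p|x|^p$ by a function whose integral along $(f,H_mf)$ has a sign. We keep this scheme and the form of the majorant. The difference is that we do not look for points of tangency: the majorant comes from a Lagrange multiplier argument, which works equally well in the complex plane. The only property of $H_m$ that is needed is condition \eqref{eq:accr} below. Throughout, $|y|^{p-2}\bar y$ means $0$ when $y=0$.

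\begin{theorem}\label{thm:accr}
Let $1<p<\infty$, $g>0$, $\lambda\in\CC$, and let $\mu$ be a measure. If $x,y\in L^p(\mu)$ satisfy
\begin{equation}\label{eq:accr}
\Re\int|y|^{p-2}\bar y\,(x-gy)\,d\mu\ge0,
\end{equation}
then $\|x-\lambda y\|_p\le K_p(g,\lambda)\|x\|_p$.

If $-A$ generates a strongly continuous contraction semigroup on $L^p(\mu)$, then \eqref{eq:accr} holds for every $x\in L^p(\mu)$ with $y=(g+A)^{-1}x$. Consequently,
\[
\|I-\lambda(g+A)^{-1}\|_{L^p\to L^p}\le K_p(g,\lambda).
\]
\end{theorem}

\subsection{The special function}

\begin{proposition}\label{prop:major}
The constant $K=K_p(g,\lambda)$ satisfies $|1-\lambda/g|\le K\le1+|\lambda|/g$. Moreover, there is $D\ge0$ such that
\begin{equation}\label{eq:major}
|x-\lambda y|^p-K^p|x|^p\le-D\Re\big(|y|^{p-2}\bar y\,(x-gy)\big),\qquad x,y\in\CC.
\end{equation}
\end{proposition}

\begin{proof}
The quotient in \eqref{eq:K} equals $\mathbb E|Z-\lambda|^p/\mathbb E|Z|^p$, where $Z$ is the random variable with values $\alpha,\beta$ and $\mathbb E\Re Z=g$. Since $\|Z\|_p\ge g$, the triangle inequality gives $K\le1+|\lambda|/g$.

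Put $V(z)=|z-\lambda|^p-K^p|z|^p$. By the definition of $K$,
\begin{equation}\label{eq:sep}
\frac{V(\beta)}{\Re\beta-g}\le\frac{V(\alpha)}{\Re\alpha-g}
\qquad\text{whenever }\Re\alpha<g<\Re\beta .
\end{equation}
Let $-D$ be the supremum of the left-hand side over $\beta$. It is finite by \eqref{eq:sep}, and
\begin{equation}\label{eq:affine}
V(z)\le-D(\Re z-g).
\end{equation}
Indeed, this holds for $\Re z>g$ by the definition of $D$, for $\Re z<g$ by \eqref{eq:sep}, and for $\Re z=g$ by continuity.

In particular, $|1-\lambda/z|\le K$ on the line $\Re z=g$. Taking $z=g$ gives the lower bound for $K$, and letting $z\to\infty$ along the line gives $K\ge1$. The function $1-\lambda/z$ is bounded and holomorphic for $\Re z\ge g$, so the maximum principle shows that $V\le0$ in this half-plane. Hence $D\ge0$.

For $y\ne0$, inequality \eqref{eq:major} is \eqref{eq:affine} at $z=x/y$, multiplied by $|y|^p$. For $y=0$ it holds because $K\ge1$.
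\end{proof}

\subsection{Proof of Theorem~\ref{thm:accr}}
The first assertion follows by integrating \eqref{eq:major}. If $y=(g+A)^{-1}x$, then $y$ lies in the domain of $A$ and $x-gy=Ay$. Therefore
\[
p\Re\int|y|^{p-2}\bar y\,(x-gy)\,d\mu=-\frac{d}{d\tau}\Big|_{\tau=0^+}\|e^{-\tau A}y\|_p^p\ge0 .\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The inequality}
Write $g=g_{p,m}$. The formula $e^{-\tau A}f(t)=e^{-\tau/p}f(e^{-\tau}t)$ defines a strongly continuous group of isometries of $L^p(0,\infty)$. Since $g+1/p=1+m/2$,
\[
(g+A)^{-1}f(t)=\int_0^\infty e^{-(g+1/p)\tau}f(e^{-\tau}t)\,d\tau=H_mf(t).
\]
Thus \eqref{eq:accr} holds with $x=f$ and $y=H_mf$, and Theorem~\ref{thm:accr} gives the inequality.

\subsection{Sharpness}
We use the test functions of \cite{S1}, now with complex exponents. For $\Re\alpha<g<\Re\beta$ let
\[
f(t)=\beta t^{\beta-g-1/p}1_{(0,1)}(t)+\alpha t^{\alpha-g-1/p}1_{[1,\infty)}(t).
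\]
The integral $\int_0^tf(s)s^{m/2}ds$ equals $t^\beta$ for $t<1$ and $t^\alpha$ for $t\ge1$. Hence
\[
H_mf(t)=t^{\beta-g-1/p}1_{(0,1)}(t)+t^{\alpha-g-1/p}1_{[1,\infty)}(t),
\]
and
\[
p\|f-\lambda H_mf\|_p^p=\frac{|\beta-\lambda|^p}{\Re\beta-g}+\frac{|\alpha-\lambda|^p}{g-\Re\alpha}.
\]
The same formula with $\lambda=0$ gives $p\|f\|_p^p$. The ratio of the two expressions is the quotient in \eqref{eq:K}, which completes the proof. \qed

\subsection{The discrete operator}
Let $(\mathcal Cx)_n=(x_1+\dots+x_n)/n$. The case $\lambda=1$ of the following result is Sinnamon's theorem \cite{Si}.

\begin{corollary}\label{cor:cesaro}
For $1<p<\infty$ and $\lambda\in\CC$ we have $\|I-\lambda\mathcal C\|_{\ell^p\to\ell^p}=K_p(1/p',\lambda)$.
\end{corollary}

\begin{proof}
Let $x\in\ell^p$, $y=\mathcal Cx\in\ell^p$, and $y_0=0$, so that $x_n=ny_n-(n-1)y_{n-1}$. As in Elliott's classical proof of Hardy's inequality, Young's inequality gives
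\[
\Re\big(|y_n|^{p-2}\bar y_n(x_n-y_n/p')\big)\ge\frac1p\big(n|y_n|^p-(n-1)|y_{n-1}|^p\big).
\]
Summing, we obtain \eqref{eq:accr} with $g=1/p'$, and hence the upper bound.

For the lower bound take $f\in C_c(0,\infty)$ and $x_n=f(n/N)$. As $N\to\infty$, the step functions $t\mapsto x_{\lceil Nt\rceil}$ tend to $f$ pointwise and in $L^p$, while $y_{\lceil Nt\rceil}\to H_0f(t)$ for every $t>0$. By Fatou's lemma, $\|f-\lambda H_0f\|_p\le\|I-\lambda\mathcal C\|\,\|f\|_p$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:powers}}\label{sec:powers}

By \eqref{eq:mode}, the action of $B^k$ on radial functions is a product of $k$ operators of the form $I-\lambda H_m$. Multiplying their norms does not give the theorem, because a factor may have norm larger than the corresponding factor of $M_k(1/p)$; see \cite[Remark~1.2]{S1} for this phenomenon. We write the product as a \emph{sum} instead. It is a positive combination of dilations and of dilated copies of a single operator $\lambda H_0-I$ with small $\lambda$. For $p$ close to $1$, all these pieces have the same extremal profile $t^{-1/p}$, so the triangle inequality loses nothing.

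\subsection{Notation, preliminary results}
For a real measure $\kappa$ on $(0,\infty)$ with $\int u^{-1/p}d|\kappa|(u)<\infty$, let
\[
T_\kappa f(t)=\int f(ut)\,d\kappa(u),\qquad \widehat\kappa(s)=\int u^{-s}d\kappa(u)\quad(\Re s=1/p).
\]
The symbol $\widehat\kappa$ determines $\kappa$, and composing such operators multiplies their symbols. The dilation $\Delta_uf(t)=f(ut)$ has norm $u^{-1/p}$ on $L^p(0,\infty)$. Moreover,
\begin{equation}\label{eq:lower}
|\widehat\kappa(1/p)|\le\|T_\kappa\|_{L^p\to L^p}\le\int u^{-1/p}d|\kappa|(u).
\end{equation}
The upper bound is Minkowski's inequality. For the lower bound take $f_n(t)=t^{-1/p}1_{[1,n]}(t)$. The ratio $\|\Delta_uf_n-u^{-1/p}f_n\|_p/\|f_n\|_p$ is at most $2u^{-1/p}$ and tends to $0$ as $n\to\infty$, so dominated convergence applies.

For $k\ge1$ define
\[
R_k(u)=\sum_{j=0}^{k-1}\frac{(-u)^j}{j!^2}\prod_{i=1}^j(k^2-i^2),\qquad
\kappa_k=(-1)^k\delta_1+kR_k(u)1_{(0,1)}(u)\,du .
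\]

\begin{lemma}\label{lem:kernel}
If $f\in L^p(0,\infty)$ and $F(z)=f(|z|^2)$, then
\[
B^kF(z)=(-\bar z/z)^k\,T_{\kappa_k}f(|z|^2),
\]
and $\widehat\kappa_k=M_k$. Furthermore, there is an absolute constant $A_0\ge1$ such that
\begin{align}
R_k(u)&\ge1/2 &&\text{for }0\le u\le1/(2k^2),\label{eq:R1}\\
|R_k(u)|&\le A_0k^{-1/2}u^{-1/4}(1-u)^{-3/4}&&\text{for }0<u<1.\label{eq:R2}
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{eq:mode} with $n=0,2,\dots,2k-2$ gives the formula for $B^kF$ with the operator $\prod_{j=0}^{k-1}((2j+1)H_{2j}-I)$ in place of $T_{\kappa_k}$. The symbol of the $j$-th factor is
\[
\frac{2j+1}{j+1-s}-1=\frac{j+s}{j+1-s},
\]
so the product has symbol $M_k$. By partial fractions,
\[
M_k(s)=(-1)^k+\sum_{j=0}^{k-1}\frac{(-1)^j(k+j)!}{j!^2\,(k-1-j)!}\cdot\frac1{j+1-s}.
\]
This equals $\widehat\kappa_k(s)$, because $(k+j)!/(k-1-j)!=k\prod_{i=1}^j(k^2-i^2)$.

If $k^2u\le1/2$, the terms of the sum defining $R_k$ alternate in sign and decrease in modulus. Hence $R_k(u)\ge1-k^2u$, which gives \eqref{eq:R1}.

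Finally, $R_k(u)={}_2F_1(1-k,1+k;1;u)$ is the Jacobi polynomial $P_{k-1}^{(0,1)}(1-2u)$. For fixed $a,b\ge0$ one has
\[
|P_n^{(a,b)}(\cos\phi)|\le C_{a,b}\,n^{-1/2}\phi^{-a-1/2},\qquad n\ge1,\ 0<\phi\le\pi/2;
\]
see \cite[Theorem~7.32.2]{Sz}. Together with $P_n^{(a,b)}(-x)=(-1)^nP_n^{(b,a)}(x)$ and the substitution $u=\sin^2(\phi/2)$, this gives \eqref{eq:R2} for $k\ge2$. The case $k=1$ is trivial, since $R_1=1$.
\end{proof}

\subsection{Key tools}

\begin{lemma}\label{lem:block}
For every $\lambda\in(0,1]$ there is $p_\lambda\in(1,4/3)$ such that
\begin{equation}\label{eq:block}
\|\lambda H_0-I\|_{L^p\to L^p}=\lambda p'-1
\end{equation}
for all $1<p\le p_\lambda$.
\end{lemma}

\begin{proof}
Put $g=1/p'$ and $r=g/(\lambda-g)$, so that $\lambda p'-1=1/r$. As $p\to1^+$ we have $r\to0^+$ and $r/(p-1)\to1/\lambda$. We can therefore choose $p_\lambda$ so that, for $1<p\le p_\lambda$,
\begin{equation}\label{eq:r}
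0<r\le1/3,\qquad(p-1)\big(\log(1/r)-1\big)\ge(p+1)r .
\end{equation}
Let $\Phi(v)=|1+v|^p-1-pv$. We claim that
\begin{equation}\label{eq:Phi}
\Phi(-rv)\le\Phi(v),\qquad v\in\RR .
\end{equation}
Note that $\Phi(0)=\Phi'(0)=0$ and $\Phi''(v)=p(p-1)|1+v|^{p-2}$.

Suppose first that $v=-w\le0$. Since $\Phi''(x)\le\Phi''(-x)$ for $x\ge0$, we have $\Phi(rw)\le\Phi(w)\le\Phi(-w)$.

Next let $0\le v\le1/r$. For $x\in[0,1]$, Bernoulli's inequality gives $(1-x)^p\le(1-x)(1-(p-1)x)$, that is, $\Phi(-x)\le(p-1)x^2$. Since $2r^2(1+v)\le2r^2+2r\le1$, we obtain
\[
\Phi(-rv)\le(p-1)r^2v^2\le\frac{(p-1)v^2}{2(1+v)}\le\frac{p(p-1)}2(1+v)^{p-2}v^2\le\Phi(v).
\]

Finally let $v\ge1/r$. Then $\Phi(-rv)\le(rv)^p+prv$ and $\Phi(v)\ge v^p-pv$. Hence
\begin{align*}
\frac{\Phi(v)-\Phi(-rv)}v&\ge(1-r^p)v^{p-1}-p(1+r)\ge r^{1-p}-p-(p+1)r\\
&\ge(p-1)\big(\log(1/r)-1\big)-(p+1)r\ge0
\end{align*}
by \eqref{eq:r}. This proves \eqref{eq:Phi}.

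For real $x$ and $y\ne0$ write $x=gy(1+v)$. Then $\lambda y-x=(\lambda-g)y(1-rv)$, and \eqref{eq:Phi} gives
\begin{align*}
|\lambda y-x|^p-r^{-p}|x|^p&=(\lambda-g)^p|y|^p\big(|1-rv|^p-|1+v|^p\big)\\
&\le-p(1+r)(\lambda-g)^pg^{-1}|y|^{p-2}y\,(x-gy).
\end{align*}
The resulting inequality also holds for $y=0$, since $r<1$. Take $x=f(t)$ and $y=H_0f(t)$ with $f$ real, integrate, and use \eqref{eq:accr}. We get $\|\lambda H_0f-f\|_p\le r^{-1}\|f\|_p$. For complex $f$, apply this to $\Re(e^{i\phi}f)$ and average the $p$-th powers over $\phi$. The reverse inequality in \eqref{eq:block} follows from \eqref{eq:lower}.
\end{proof}

For a positive measure, \eqref{eq:lower} shows that the norm of $T_\kappa$ is $\widehat\kappa(1/p)$. The next proposition extends this to measures $\kappa=\kappa_+-\kappa_-$ that change sign.

\begin{proposition}\label{prop:crit}
Suppose that $p>1$ and $\lambda>0$ satisfy \eqref{eq:block}. Let $\kappa$ be a real measure with $\int u^{-1/p}d|\kappa|(u)<\infty$. Assume that for some $u_0,\gamma>0$ we have $\kappa\ge\gamma\,du$ on $(0,u_0)$ and
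\begin{equation}\label{eq:crit}
\lambda\int_{[u_0,\infty)}\Big(\frac a{u_0}\Big)^\lambda\frac{d\kappa_-(a)}a\le\gamma .
\end{equation}
Then $\|T_\kappa\|_{L^p\to L^p}=\widehat\kappa(1/p)$.
\end{proposition}

\begin{proof}
Call a measure $\sigma$ \emph{good} if $\|T_\sigma\|\le\widehat\sigma(1/p)$. Positive measures are good. By Minkowski's inequality, so are sums and absolutely convergent positive integrals of good measures.

For $b>0$ let $\rho_b=\lambda b^{-1}1_{(0,b)}(u)\,du-\delta_b$. Then $T_{\rho_b}=\Delta_b(\lambda H_0-I)$ and $\widehat\rho_b(1/p)=b^{-1/p}(\lambda p'-1)$, so $\rho_b$ is good by \eqref{eq:block}. Therefore, for $a\ge u_0$, the measure
\[
\sigma_a=\rho_a+\lambda a^{\lambda-1}\int_{u_0}^a\rho_b\,b^{-\lambda}\,db
\]
is good. It is carried by $(0,a]$, and its singular part is $-\delta_a$. Its density at a point $u\in(u_0,a)$ is
\[
\frac\lambda a+\lambda a^{\lambda-1}(u^{-\lambda}-a^{-\lambda})-\lambda a^{\lambda-1}u^{-\lambda}=0,
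\]
while at $u\in(0,u_0)$ the density is
\[
\frac\lambda a+\lambda a^{\lambda-1}(u_0^{-\lambda}-a^{-\lambda})=\frac\lambda a\Big(\frac a{u_0}\Big)^\lambda .
\]
Thus
\[
\sigma_a=\frac\lambda a\Big(\frac a{u_0}\Big)^\lambda1_{(0,u_0)}(u)\,du-\delta_a .
\]

Let $\gamma'\le\gamma$ be the left-hand side of \eqref{eq:crit}. Since $\kappa_-$ is carried by $[u_0,\infty)$,
\[
\kappa=\int\sigma_a\,d\kappa_-(a)+\big(\kappa_+-\gamma'1_{(0,u_0)}(u)\,du\big).
\]
The integral converges absolutely with respect to the weight $u^{-1/p}$, and the measure in brackets is positive. Hence $\kappa$ is good, and \eqref{eq:lower} gives equality.
\end{proof}

\subsection{Proofs of the results}
Let $A_0$ be the constant from Lemma~\ref{lem:kernel}. Fix $\lambda=1/(4+60A_0)\le1/64$, and let $p_0=p_\lambda$ be given by Lemma~\ref{lem:block}.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We apply Proposition~\ref{prop:crit} to $\kappa_k$, with $u_0=1/(2k^2)$ and $\gamma=k/2$. By \eqref{eq:R1}, $\kappa_k\ge\gamma\,du$ on $(0,u_0)$.

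To check \eqref{eq:crit}, first split the following integral at $a=1/2$:
\[
\int_{u_0}^1a^{-9/8}(1-a)^{-3/4}da\le16u_0^{-1/8}+8\le24u_0^{-1/8}.
\]
Now use $\lambda\le1/8$, the bound $(\kappa_k)_-\le\delta_1+k|R_k|1_{(0,1)}\,du$, and \eqref{eq:R2}:
\[
\int_{[u_0,\infty)}\Big(\frac a{u_0}\Big)^\lambda\frac{d(\kappa_k)_-(a)}a
\le u_0^{-1/8}+24A_0k^{1/2}u_0^{-1/4}\le(2+30A_0)k=\frac\gamma\lambda .
\]
Hence $\|T_{\kappa_k}\|_{L^p\to L^p}=M_k(1/p)$ for $1<p\le p_0$. Since $\|F\|_p^p=\pi\|f\|_p^p$ when $F(z)=f(|z|^2)$, Lemma~\ref{lem:kernel} gives both the inequality and its sharpness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HL}]
Let $d\kappa(u)=J_0(2\sqrt u)\,du$. We use the standard facts
\[
J_0(2\sqrt u)\ge1-u\quad(0\le u\le1),\qquad|J_0(2\sqrt u)|\le u^{-1/4},
\]
and $\widehat\kappa(s)=\Gamma(1-s)/\Gamma(s)$, where the integral converges absolutely for $3/4<s<1$; see \cite{W}. Recall that $p_0<4/3$. Since
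\[
\int_{1/2}^\infty(2a)^{1/8}a^{-5/4}da=8\cdot2^{1/4}<10,
\]
Proposition~\ref{prop:crit} applies with $u_0=\gamma=1/2$. It gives $\|T_\kappa\|=\Gamma(1/p')/\Gamma(1/p)$.

If $F(x)=f(|x|^2)$ with $f\in C_c(0,\infty)$, and $\tau=(\pi|\xi|)^{-2}$, then $\widehat F(\xi)=\pi\tau\,T_\kappa f(\tau)$. Consequently
\[
\int_{\RR^2}|\widehat F(\xi)|^p|\xi|^{2p-4}d\xi=\pi^{3-p}\|T_\kappa f\|_p^p .
\]
The assertion follows from $\|F\|_p^p=\pi\|f\|_p^p$ and density.
\end{proof}

\section{Proof of Theorem~\ref{thm:weights}}\label{sec:weights}

\subsection{Notation, preliminary results}
Put $s=(2+\alpha)/(2p)\in(0,1)$. The norm of $L^p(\CC,|z|^\alpha dz)$ is then
\[
\|F\|_{p,s}=\big\||z|^{2s}F\big\|_{L^p(|z|^{-2}dz)} .
\]
Let $N(1/p,s)$ be the norm of $B$ on this space. It is finite because $|z|^\alpha$ is a Muckenhoupt $A_p$ weight. We have to show that
\[
N(1/p,s)=P-1,\qquad\text{where }P=\max\{p,\ p',\ 1/s,\ 1/(1-s)\}\ge2 .
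\]
The Stein--Weiss theorem on interpolation with change of measure \cite{SW} says precisely that $\log N$ is a convex function on $(0,1)^2$. The other ingredient is the classical conformal covariance of $B$, in the following form.

\begin{lemma}\label{lem:inv}
We have $N(1/p,s)=N(1/p,1-s)$.
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty(\CC\setminus\{0\})$ and let $u$ be its Cauchy transform. Then $\bar\partial u=F$, $\partial u=BF$, and $u$ is holomorphic near $0$ and near $\infty$ on the Riemann sphere. Hence $\tilde u(z)=-u(1/z)$ extends to a bounded smooth function on $\CC$, and
\[
\bar\partial\tilde u(z)=\bar z^{-2}F(1/z)=:\tilde F(z).
\]
By Liouville's theorem, $\tilde u$ differs from the Cauchy transform of $\tilde F$ by a constant. Therefore $B\tilde F(z)=\partial\tilde u(z)=z^{-2}BF(1/z)$. The measure $|z|^{-2}dz$ is invariant under $z\mapsto1/z$, so
\[
\|\tilde F\|_{p,s}=\|F\|_{p,1-s},\qquad\|B\tilde F\|_{p,s}=\|BF\|_{p,1-s}.
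\]
The lemma follows by density.
\end{proof}

\subsection{Proof of the theorem}
The point $(1/p,s)$ lies in the square $[1/P,1/P']^2$. The vertices $(1/P,1/P)$ and $(1/P',1/P')$ correspond to unweighted spaces, so $N=P-1$ there by \eqref{eq:iwaniec}. By Lemma~\ref{lem:inv}, $N=P-1$ at the other two vertices as well. Convexity of $\log N$ now gives $N(1/p,s)\le P-1$.

For the lower bound, apply the weighted inequality to $F(\cdot-a)$, where $F\in C_c^\infty(\CC)$. Divide its $p$-th power by $|a|^\alpha$ and let $a\to\infty$. Fatou's lemma gives $\|BF\|_p\le N(1/p,s)\|F\|_p$, so $N(1/p,s)\ge p^*-1$ by \eqref{eq:iwaniec}.

On radial functions, the weighted operator is isometrically equivalent to $I-H_{-\alpha/p}$, through the substitution $f\mapsto t^{\alpha/(2p)}f$. Here $g_{p,-\alpha/p}=1-s$. Theorem~\ref{thm:main} and Proposition~\ref{prop:major} therefore give $N(1/p,s)\ge1/(1-s)-1$. By Lemma~\ref{lem:inv}, also $N(1/p,s)\ge1/s-1$. Hence $N(1/p,s)\ge P-1$. \qed

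\begin{thebibliography}{99}

\bibitem{A} A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al., \emph{Sharp higher integrability theory, Part~I: The $L^p$-norm of the Beurling--Ahlfors transform}, preprint (2026), arXiv:2609.28311.

\bibitem{BJ} R.~Ba\~nuelos and P.~Janakiraman, \emph{On the weak-type constant of the Beurling--Ahlfors transform}, Michigan Math. J. \textbf{58} (2009), 459--477.

\bibitem{BO} R.~Ba\~nuelos and A.~Os\c{e}kowski, \emph{Sharp inequalities for the Beurling--Ahlfors transform on radial functions}, Duke Math. J. \textbf{162} (2013), 417--434.

\bibitem{D} O.~Dragi\v cevi\'c, \emph{Some remarks on the $L^p$ estimates for powers of the Ahlfors--Beurling operator}, Arch. Math. \textbf{96} (2011), 463--471.

\bibitem{DPV} O.~Dragi\v cevi\'c, S.~Petermichl, and A.~Volberg, \emph{A rotation method which gives linear $L^p$ estimates for powers of the Ahlfors--Beurling operator}, J. Math. Pures Appl. \textbf{86} (2006), 492--509.

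\bibitem{I} T.~Iwaniec, \emph{Extremal inequalities in Sobolev spaces and quasiconformal mappings}, Z. Anal. Anwendungen \textbf{1} (1982), no.~6, 1--16.

\bibitem{Si} G.~Sinnamon, \emph{Norm of the discrete Ces\`aro operator minus identity}, Illinois J. Math. \textbf{66} (2022).

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\bibitem{S1} M.~Strzelecki, \emph{The $L^p$-norms of the Beurling--Ahlfors transform on radial functions}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 73--93; arXiv:1511.07861.

\bibitem{S2} M.~Strzelecki, \emph{Hardy's operator minus identity and power weights}, J. Funct. Anal. \textbf{279} (2020), 108532.

\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{V} A.~Volberg, \emph{Ahlfors--Beurling operator on radial functions}, preprint (2012), arXiv:1203.2291.

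\bibitem{W} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
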